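# Tests of MOND with the perihelia of Mercury and Saturn: a lower bound on the quadrupole for arbitrary interpolating functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planetary orbits test MOND through a quadrupole $Q_2$ induced by the Galactic field. In the nonlinear Bekenstein–Milgrom theory, $Q_2$ has so far been computed numerically, one interpolating function $\mu$ at a time. We prove that $Q_2\ge0$ for every increasing $\mu$, and give an explicit, non-perturbative lower bound for every $\mu$ with logarithmic slope between 0 and 1. Cassini data then exclude, at more than $5\sigma$, all such functions that follow the radial acceleration relation between one and ten times the Galactic field, whatever their shape elsewhere.

## 1. New form of the MOND field equation

Starting from the INPOP15a limits on supplementary advances of perihelia, Ref. 1 retained only $\mu_{20}$ among the MOND functions for which Ref. 2 had computed $Q_2$, an effect found in Ref. 3. Direct fits to Cassini data (Refs. 4, 5) now give

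$$Q_2=(1.6\pm1.8)\times10^{-27}\ {\rm s^{-2}}.\tag{1}$$

Refs. 5–7 show that such values conflict with galaxy data for several parametric families of functions. They use the quasi-linear theory (QUMOND), where $Q_2$ is an explicit integral (Ref. 3).

No such integral is known for the nonlinear theory of Ref. 8, which is the one tested in Refs. 1 and 2. Conclusions are transferred to it by comparing a few numerical solutions (Ref. 7, Sec. 3.3). To our knowledge, even the sign of $Q_2$ has not been established there. We obtain it by transforming the field equation exactly.

### 1.1 Setting

The potential obeys $\nabla\cdot[\mu(|\nabla\Phi|)\nabla\Phi]=4\pi GM\delta^3(\mathbf x)$, with $\nabla\Phi\to g_e\hat{\mathbf z}$ at infinity. We take $\mu(g)$ smooth, positive and nondecreasing for $g>0$, with bounded slope $L=d\ln\mu/d\ln g$. We assume that $1-\mu$ and $L$ are $O(1/g)$ at large $g$. An index $e$ denotes a value at $g_e$.

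The proofs use $GM=g_e=1$, so that the unit of $Q_2$ is

$$Q_*=g_e^{3/2}/\sqrt{GM}.$$

Let $(\rho,z)$ be cylindrical and $(r,\theta)$ spherical coordinates. We consider the usual axisymmetric solution. It is $C^1$ away from the Sun, smooth where $\nabla\Phi\ne0$, and has locally square integrable second derivatives off the axis. Its expansions (Refs. 2, 3, 8) are

$$\Phi=\Phi_0(r)+z-\tfrac13Q_2r^2P_2(\cos\theta)+o(r^2)\qquad(r\to0),\tag{2}$$

$$\Phi=z-\frac{1}{\mu_e r\sqrt{1+L_e\sin^2\theta}}+o(1/r)\qquad(r\to\infty),\tag{3}$$

where $\mu(\Phi_0')\Phi_0'=r^{-2}$. Both may be differentiated twice. We take these standard properties as the definition of the solution and do not discuss its existence.

### 1.2 The acceleration as a coordinate

As in the hodograph method of gas dynamics, we use $s=\Phi_\rho$ and $\zeta=\Phi_z$ as coordinates. We justify this by the classical technique of counting nodal domains. Ref. 9 has a related result for convex rings.

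**Lemma 1.** *The map $(\rho,z)\mapsto(s,\zeta)$ is a diffeomorphism from the half-plane $\rho>0$ onto the half-plane $s>0$.*

*Proof.* Put $\mathbf n=\nabla\Phi/|\nabla\Phi|$. By translation and scale invariance, the Cartesian derivatives of $\Phi$ and the function $W=\mathbf x\cdot\nabla\Phi-\Phi$ solve

$$\nabla\cdot[\mu(I+L\mathbf n\mathbf n^T)\nabla f]=0\tag{4}$$

where $\nabla\Phi\neq0$. By symmetry, (2) and (3), a negative infimum of $\Phi_x$ in $x>0$ would be attained at an interior point. The strong maximum principle forbids this, so $s\ge0$.

In the meridian plane the field equation reads $h_{11}s_\rho+2h_{12}s_z+h_{22}\Phi_{zz}+s/\rho=0$, with $h=I+L\mathbf n\mathbf n^T$ (take $h=I$ where $\nabla\Phi=0$). Hence, weakly,

$$\partial_\rho\big[(h_{11}s_\rho+2h_{12}s_z+s/\rho)/h_{22}\big]+s_{zz}=0 .$$

This equation is uniformly elliptic, so Harnack's inequality (Ref. 10, Theorem 8.20) gives $s>0$ for $\rho>0$.

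Suppose that the Jacobian vanishes at a point off the axis. Since $\nabla W=D^2\Phi\,\mathbf x$, some nonconstant $f=\alpha_1W+\alpha_2\Phi_z$ has a critical point there. By the Hartman–Wintner theorem (Ref. 11), this point is isolated and has nonzero index. It is surrounded by at least four sectors in which $f-c$ alternates in sign, $c$ being the critical value. A critical point of nonzero index survives a small change of $\alpha_1$, so we may assume $\alpha_1\ne0$.

Every component of $\{f\ne c\}$ in the half-plane reaches the origin or infinity. Otherwise, multiply (4) by $f-c$ and integrate over the corresponding solid of revolution. The axis contributes nothing, because it has zero capacity and both $f$ and the coefficients are bounded. One would find $f$ constant.

It follows that the sectors lie in distinct components. Indeed, a loop joining two sectors of the same sign would enclose a component of the other sign. So there are at least four components.

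By (2), however, $f$ behaves near the origin like $\alpha_2\cos\theta/r^2$, or like $2\alpha_1/r$ if $\alpha_2=0$. At most two components reach the origin. By (3) and $\alpha_1\neq0$, $f-c$ has a fixed sign for large $r$, so only one reaches infinity. This is a contradiction.

The map is therefore a local diffeomorphism. It is proper, because $s\to0$ at the axis and at infinity while $|\nabla\Phi|\to\infty$ at the origin. It is thus a covering of a half-plane, hence a diffeomorphism. ∎

### 1.3 A Dirichlet problem

Write

$$p=|\nabla\Phi|,\quad q=p^2=2\sigma,\quad S=s^2=q-\zeta^2,\quad R=|\nabla\Phi-\hat{\mathbf z}|=\sqrt{q-2\zeta+1},\quad \ell=\frac{d\ln\mu}{d\sigma}=\frac Lq .$$

From now on the independent variables are $(\sigma,\zeta)$, with $|\zeta|<p$.

The field equation and the identity $s_z=\zeta_\rho$ make the following forms closed, and so define $\Psi$ and $\Omega$:

$$d\Psi=\mu\rho\,(\zeta\,d\rho-s\,dz),\qquad d\Omega=\tfrac12\mu\rho^2\,d\sigma-\Psi\,d\zeta .\tag{5}$$

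The constant in $\Psi$ is fixed by $\Psi=\mp1$ on the half-axes $z\gtrless0$. The function $\Omega$ is a Legendre transform of the stream function of the conserved momentum flux of Ref. 8. For Newtonian gravity it equals

$$\Omega^N=\frac12\Big(R+\frac{(\zeta-1)^2}{R}\Big),$$

with

$$\Omega^N_\sigma=\frac{S}{2R^3},\qquad \Omega^N_\zeta=\frac{\zeta-1}{R}-\frac{S}{2R^3},\qquad \Omega^N_{\zeta\zeta}=\frac q{R^3}-\frac{3S}{2R^5}.$$

**Lemma 2.** *For a suitable constant in $\Omega$, the difference $U=\Omega^N-\Omega$ vanishes on $|\zeta|=p$. So does its gradient, except at $R=0$, where $U=O(R)$ and $U_\sigma,U_\zeta=O(1/R)$. As $p\to\infty$, uniformly in $t=\zeta/p$,*

$$U=\tfrac13Q_2\,p^{-1/2}(1-t^2)^2+o(p^{-1/2}).\tag{6}$$

*Proof.* Approaching a boundary point with $\zeta\ne1$ means approaching the axis, so $(\Omega_\sigma,\Omega_\zeta)\to(0,\pm1)$. The sign is constant along each of the two boundary pieces, and by (2) it is that of $\zeta-1$. The same limits hold for $\Omega^N$, so $U$ is constant on each piece.

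By (3), $\rho^2s$ and $\frac12\mu\zeta\rho^2-\Psi$ are bounded at large $r$, and $r^2=O(1/R)$. Thus $\Omega$ is Lipschitz in $(s,\zeta)$ near $R=0$. The two constants therefore agree and can be set to zero, and the estimates at $R=0$ follow.

Near the Sun, (2) gives

$$\Psi=-\cos\theta+\tfrac12\rho^2-\tfrac13Q_2\rho^2z+o(r^3).$$

The vector $\nabla\Phi-\hat{\mathbf z}$ has length $R=r^{-2}(1+O(r^2))$ and polar angle $\theta+Q_2r^3\sin\theta\cos\theta+o(r^3)$. Therefore

$$\Omega^N_\zeta=\cos\theta-\tfrac12\rho^2-Q_2\rho^2z+o(r^3).$$

Adding, we get $U_\zeta=-\frac43Q_2p^{-3/2}t(1-t^2)+o(p^{-3/2})$. Integration from $\zeta=-p$ gives (6). ∎

From (5),

$$dz=\frac{\zeta(d\Omega_\sigma-\ell\Omega_\sigma d\sigma)+d\Omega_\zeta}{\sqrt{2\mu S\Omega_\sigma}}.$$

With $k=2\Omega_\sigma/S>0$, the condition $d(dz)=0$ is the Monge–Ampère equation

$$q\Omega_{\sigma\sigma}+2\zeta\Omega_{\sigma\zeta}+\Omega_{\zeta\zeta}+\frac{\Omega_{\sigma\sigma}\Omega_{\zeta\zeta}-\Omega_{\sigma\zeta}^2}{k}=\ell\Big(q\Omega_\sigma-\frac S2\Omega_{\zeta\zeta}\Big).\tag{7}$$

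Set $M_{11}=\Omega_{\sigma\sigma}+k$, $M_{12}=\Omega_{\sigma\zeta}-k\zeta$ and $M_{22}=\Omega_{\zeta\zeta}+kq$. Then (7) becomes

$$(M_{11}+\tfrac12\ell Sk)M_{22}=M_{12}^2+k^2S(1+L).$$

So $M_{22}$ never vanishes. It is positive, since $\Omega_\zeta$ rises from $-1$ to $1$ across each segment with $p>1$. Consequently

$$M_{11}=\frac{M_{12}^2+k^2S}{M_{22}}+\ell S\Big(\frac{qk^2}{M_{22}}-\frac k2\Big).\tag{8}$$

The right side is convex in $(k,M_{12},M_{22})$. We can therefore bound it below by linear expressions, with no smallness assumption. Define

$$w=\frac{3S}{4R^2},\qquad A=q-w=\frac q4+\frac{3(q-\zeta)^2}{4R^2},\qquad \beta=\frac{\zeta-w}{A},\qquad \lambda=\frac{1-w}{A}=\beta^2+\frac{S}{4A^2}.$$

For any function $\varepsilon(p)$, put

$$a=1-\tfrac12(1-\varepsilon)^2,\qquad b=\tfrac12(1+\varepsilon)^2 .$$

Apply $x^2/M_{22}\ge2jx-j^2M_{22}$ to the three quotients in (8), with $j=-\beta$, $1/(2A)$ and $(1+\varepsilon)/(2q)$ respectively. The result is $\mathcal L\Omega\ge\ell\mathcal B\Omega$, where

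$$\mathcal L=\partial_\sigma^2+2\beta\,\partial_\sigma\partial_\zeta+\lambda\,\partial_\zeta^2+\frac1{2A}\partial_\sigma,\qquad \mathcal B=a\,\partial_\sigma-\frac{bS}{2q}\,\partial_\zeta^2 .$$

For $\Omega^N$ one has $k=R^{-3}$ and $(M_{11},M_{12},M_{22})=2Ak(\lambda,-\beta,1)$. The first two inequalities are then equalities, and $\mathcal L\Omega^N=0$. Hence

$$(\mathcal L-\ell\mathcal B)U\le-\ell\,\mathcal B\Omega^N,\qquad \mathcal B\Omega^N=\frac{3bS^2}{4qR^5}-\frac{\varepsilon^2S}{2R^3}.\tag{9}$$

**Theorem 1.** *For every $\mu$ of Sec. 1.1 and every external field, $U\ge0$ and $Q_2\ge0$.*

*Proof.* Take $\varepsilon=0$. The operator in (9) is elliptic and has no zeroth-order term, and the right side is nonpositive. By Lemma 2, $U$ tends to zero at the boundary and at infinity. The strong maximum principle gives $U\ge0$, and (6) then gives $Q_2\ge0$. ∎

## 2. Lower bound for the quadrupole

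We now assume $0\le L\le1$, which says that $\mu(g)/g$ does not increase. This holds for every concave $\mu$, for the functions $\mu_n$ of Ref. 2, and for the radial acceleration relation.

Define the positive kernel

$$\mathcal K(y)=\frac{3}{32}\,y^{29/2}\quad(y\le1),\qquad \mathcal K(y)=\frac{3\,(12y^2-12y+1)}{16\sqrt y\,(5y^2-3)}\quad(y\ge1).$$

Put $\Gamma(g)=1$ for $g\le g_e$, and for $g>g_e$

$$\Gamma(g)=\min\Big\{1+\tfrac23\max_{[g_e,g]}L,\ \ \mu(g)^2/\mu_e^2\Big\}\le\tfrac53 .$$

**Theorem 2.** *If $0\le L\le1$, then*

$$Q_2\ \ge\ \frac{g_e^{3/2}}{\sqrt{GM}}\int_0^\infty\frac{\mathcal K(g/g_e)}{\Gamma(g)}\,d\mu(g).\tag{10}$$

*In particular, $Q_2>0$ unless $\mu\equiv1$.*

The proof integrates (9) over $\zeta$ against a weight $\gamma(p)$, and follows the result from $p=0$ to $p=\infty$. A prime denotes $d/d\sigma$, and a dot denotes $d/d\ln p=q\,d/d\sigma$. All $\zeta$-integrals run over $[-p,p]$.

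### 2.1 Choice of the weight

Integration by parts will produce the coefficients

$$c_1=2\beta_\zeta-\frac1{2A},\qquad c_0=\partial_\sigma c_1+\lambda_{\zeta\zeta}.$$

Put $\xi=(\zeta-1)/R^2$ and $X=q/A\in[1,4]$. Direct differentiation and substitution give

$$A_\zeta=\tfrac32\xi(1+\xi),\qquad A_\sigma=2-\tfrac32\xi^2,\qquad \xi_\sigma=-2\xi/R^2,\qquad \xi_\zeta=(1+2\xi)/R^2,$$

$$\beta=1-\frac{q-\zeta}{A},\qquad\lambda=1-\frac{q-1}{A},$$

$$q-\zeta=R^2(1+\xi),\qquad q-1=R^2(1+2\xi),\qquad 4A-q=3R^2(1+\xi)^2 .$$

From these identities,

$$qc_1=X\big[\tfrac32+(4-X)\xi\big],\qquad q^2c_0=X^2\big[-\tfrac32+(4X-7)\xi+\tfrac14(9+6X)\xi^2\big].\tag{11}$$

We choose

$$\gamma=\tfrac1{12}p^{23/2},\quad\varepsilon=\tfrac32\qquad(p\le1),$$

$$\gamma=p^{-1/2}\big(p^2-p+\tfrac1{12}\big),\quad\varepsilon=\frac3{5q-3}\qquad(p\ge1).$$

The function $\gamma$ is $C^1$. The generating function and orthogonality of the Gegenbauer polynomials give

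$$\int\frac S{R^3}\,d\zeta=\tfrac43\min(1,p^3),\qquad\int\frac{S^2}{R^5}\,d\zeta=\tfrac{16}{15}\min(1,p^5).$$

Therefore

$$\gamma\int\mathcal B\Omega^N d\zeta=\tfrac89\,\mathcal K(p).\tag{12}$$

Let $m=q\gamma'/\gamma$, $D=q^2\gamma''/\gamma$, and

$$E=D+m\,qc_1+q^2c_0-L\,(am+b+a\,qc_1).$$

For $p>1$, also put $\nu=(p-1)/(p+1)$ and $\kappa=m+\nu$.

**Lemma 3.** *For $p<1$, $E\ge0$. For $p>1$,*

$$E\ge-L(1+a)\kappa,\qquad qc_1\ge\tfrac32\nu,\qquad \kappa\ge\tfrac32(1+a),\qquad \dot\kappa+\kappa\big(m-2+\tfrac12\nu\big)\ge0 .$$

*Proof.* By (11), $E=F_{m-La}-L(am+b)$, where

$$F_j=D+\tfrac32X(j-X)+XT_j\,\xi+\tfrac14X^2(9+6X)\xi^2,\qquad T_j=(j-1)(4-X)+4(X-1)^2 .$$

*The case $p<1$.* Here $D=437/4$, $am+b<14$, and $j=m-La\in[10,23/2]$. By convexity in $X$, $0\le T_j\le36$. Minimising over $\xi$ gives $E\ge437/4-14-36^2/15>0$.

*Preliminaries for $p>1$.* Put

$$v=p-1,\qquad \Delta=1+12v+12v^2,\qquad \eta=\frac1{p+1},\qquad \delta=\frac3{4q-3}.$$

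Then $m=\frac32+(10+12v)/\Delta$ and $D=-\frac34+2/\Delta$. Since $w\le\frac34$ and $R\le p+1$, we have $X\le1+\delta$ and $\xi\ge-\eta$. Expansion gives

$$m-(1+\delta)\big(1+\tfrac52\eta\big)=\frac{10-v+16v^2+72v^3+96v^4+48v^5}{2(p+1)(4q-3)\Delta},\tag{13a}$$

$$m-\tfrac32-\tfrac{29}{10}\delta=\frac{13-124v+316v^2+480v^3}{10(4q-3)\Delta},\tag{13b}$$

$$\kappa-\tfrac94-\tfrac32\varepsilon=\frac{112+420v+348v^2+13v^3+60v^4+60v^5}{4(p+1)(5q-3)\Delta},\tag{13c}$$

$$\dot\kappa+\kappa\big(m-2+\tfrac12\nu\big)=D+\tfrac12+\nu\big(\tfrac32m-2\big)=\frac{7+22v+24v^2}{2(p+1)\Delta}.\tag{13d}$$

All four are positive. In (13a) and (13b), the first three terms of the numerator form a quadratic with negative discriminant.

Since $a\le\frac12+\varepsilon$, (13c) and (13d) prove the last two claims. The second claim holds because $qc_1\ge\frac32$ for $\xi\ge0$, while $qc_1\ge\frac32+3\xi\ge\frac32\nu$ for $\xi<0$.

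*Positivity of $F_m$ for $-\eta\le\xi\le0$.* Checking $X=1$ and $X=4$, and using $|\xi|\le\frac12$, gives

$$7-4X+\tfrac12|\xi|(9+6X)\le(4-X)\big(1+\tfrac52|\xi|\big).$$

With (13a), it follows that

$$\partial_\xi F_m\ge X(4-X)\big[m-X(1+\tfrac52\eta)\big]\ge0 .$$

So it suffices to take $\xi=-\eta$. There, with $\omega=\frac32\nu=\frac32-3\eta$,

$$F_m=\eta^2\,\frac{35+182v+176v^2}{4\Delta}-3\omega(X-1)+(X-1)N(X),$$

$$N(X)=\omega(m-X+2)+\eta X(m-4X)+\tfrac14\eta^2(6X^2+15X+15).$$

The first term is at least $\frac{11}3\eta^2$, whereas

$$3\omega(X-1)\le3\omega\delta=\tfrac{27}2\,\eta^2\,\frac{q-1}{4q-3}\le\tfrac{27}8\eta^2.$$

It remains to show that $N\ge0$. This function is concave in $X$, and $1\le X\le\bar X=(4+8v)/(1+8v)$. By (13a), $m\ge1+\frac52\eta$, so $N(1)\ge3-9\eta+\frac{23}2\eta^2>0$. At the other end,

$$N(\bar X)=\frac{27-234v+2805v^2+21180v^3+39900v^4+32640v^5+11520v^6}{4(p+1)^2(1+8v)^2\Delta}>0,$$

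by the same discriminant test. Hence $F_m\ge0$ for $-\eta\le\xi\le0$.

*The bound on $E$.* For $\xi\le0$, use $F_m\ge0$ and $qc_1\le\frac32X$. For $\xi\ge0$, (13b) and $\varepsilon\le\delta$ give $m-La\ge1$. Then $T_{m-La}\ge0$, and $E$ is at least its value at $\xi=0$. In both cases

$$E\ge-L\big[am+b+\tfrac32a(1+\delta)\big].$$

Now $a\le1$, $b+\frac32a=\frac54+\frac52\varepsilon-\frac14\varepsilon^2$, and $\delta=5\varepsilon/(4-\varepsilon)\ge\frac54\varepsilon(1+\frac14\varepsilon)$. With (13b),

$$m-b-\tfrac32a(1+\delta)\ge\tfrac14-\tfrac34\varepsilon+\tfrac{11}{16}\varepsilon^2>0 .$$

Thus $E\ge-L(1+a)m\ge-L(1+a)\kappa$. ∎

### 2.2 Proof of Theorem 2

Define

$$P=\int U\,d\zeta,\qquad J=\gamma'P-\gamma P'+\gamma\int c_1U\,d\zeta,\qquad Y=\frac{\gamma P}{q}.$$

By Lemma 2, integration by parts in $\zeta$ leaves no boundary terms. So, in the sense of distributions on each side of $p=1$,

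$$\int\mathcal LU\,d\zeta=P''-\Big(\int c_1U\,d\zeta\Big)'+\int c_0U\,d\zeta,\qquad \int\mathcal BU\,d\zeta=aP'+\frac{bP}q .$$

The function $J$ is continuous at $p=1$, because $U_\sigma=O(1/R)$, $c_1U=O(1)$ and $|d\zeta|=R\,|dR|$. Equations (9) and (12), together with the definition of $J$, give

$$\dot J\ge L\big(\tfrac89\mathcal K+aJ\big)+\frac\gamma q\int EU\,d\zeta,\qquad \dot Y=-J+\frac\gamma q\int(2m-2+qc_1)\,U\,d\zeta .\tag{14}$$

Since $U\ge0$ by Theorem 1, Lemma 3 can be applied under both integrals.

*The range $p<1$.* Here $a=\frac78$. As $p\to0$ we have $J=O(p^{21/2})$, while $L\le1$ gives $\mu\ge\mu_ep$. Thus $\mu^{-a}J$ starts from zero, and by (14) it does not decrease. Therefore $J\ge0$, and

$$\mu_eJ(1)\ge\tfrac89\,\mu_e\int_0^1\mathcal K\,d\ln\mu\ge\tfrac89\int_0^1\mathcal K\,d\mu .\tag{15}$$

*The range $p>1$.* Put $Z=\kappa Y$. Then (14) and Lemma 3 give

$$\dot J\ge L\big[\tfrac89\mathcal K+aJ-(1+a)Z\big],\qquad \dot Z\ge\kappa(Z-J).\tag{16}$$

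Let $u$ solve

$$\dot u=L(1+a+au)-\kappa u(1+u),\qquad u(1)=0 .$$

Then $u\ge0$, and

$$\frac{\dot u}{1+u}\le L(1+a)-\kappa u\le\min\big\{2L,\ \kappa(\tfrac23L-u)\big\}.$$

So $u$ exists for all $p>1$, and $1+u\le\Gamma$.

By (16), the combination $H=(J+uZ)/(1+u)$ satisfies

$$\dot H\ge\frac{L}{1+u}\big(\tfrac89\mathcal K-H\big),\qquad H(1)=J(1)\ge0 .$$

Hence $H\ge0$, and

$$d(\mu H)\ge\tfrac89\,\frac{\mathcal K}{\Gamma}\,d\mu .\tag{17}$$

*The limit $p\to\infty$.* By (6), $Y\to\frac{16}{45}Q_2$, so $Z\to\frac89Q_2$. Since $Y$ converges, $\dot Y\to0$ along some sequence of values of $p$. Moreover $2m-2+qc_1\to\frac52$ uniformly in $\zeta$. By (14), $J$ tends to $\frac89Q_2$ along that sequence, and so does $H$. Integrating (17) and adding (15) proves (10). ∎

## 3. Advances of perihelia and selection of MOND functions

We take $g_e=2.32\times10^{-10}\ {\rm m\,s^{-2}}$, the Gaia value adopted in Ref. 7, so that $Q_*=3.07\times10^{-25}\ {\rm s^{-2}}$. At $2\sigma$, Eq. (1) gives $Q_2\le5.2\times10^{-27}\ {\rm s^{-2}}$. Every function with $0\le L\le1$ must therefore satisfy

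$$\int_0^\infty\frac{\mathcal K(g/g_e)}{\Gamma(g)}\,d\mu(g)\le0.017 .\tag{18}$$

The integrand is nonnegative, so (18) also holds on any subinterval. A function that violates it over one range of accelerations cannot be repaired by changes outside that range, as long as $\Gamma$ there stays within the bound used.

The radial acceleration relation (RAR, Ref. 12) is $\mu=1-\exp(-\sqrt{g_N/a_0})$, with $g_N=\mu g$ and $a_0=1.2\times10^{-10}\ {\rm m\,s^{-2}}$. Its slope decreases with $g$ and equals $0.36$ at $g_e$, so $\Gamma<1.25$.

For $y=1+v\ge1$, the derivative of $\mathcal K$ has the sign of $13+35v+\frac{47}2v^2-30v^3-30v^4$. Thus $\mathcal K$ has a single maximum, and on each interval of Table 1 its minimum is at an endpoint.

**Table 1.** The kernel (rounded down) and the RAR function.

| $g/g_e$ | 1 | 1.2 | 1.5 | 3 | 5 | 10 |
|---|---|---|---|---|---|---|
| $\mathcal K$ | 0.093 | 0.158 | 0.185 | 0.188 | 0.165 | 0.128 |
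| $\mu$ | 0.683 | 0.727 | 0.777 | 0.898 | 0.952 | 0.987 |

The lower sum for $\int\mathcal K\,d\mu$ exceeds $0.047$. So every function with $0\le L\le1$ that follows the RAR on $[g_e,10g_e]$ has

$$Q_2>1.1\times10^{-26}\ {\rm s^{-2}},\tag{19}$$

whatever its form outside this interval. This is more than $5\sigma$ above (1).

Condition (18) also limits the boost $1/\mu_e$ of gravity at the Sun, with no functional form assumed. Suppose only that $\mu(10g_e)\ge0.98$. The bounds $\Gamma\le\frac53$ and $\mathcal K\ge0.093$ on $[1,10]$ first give $\mu_e>0.67$. Next use $\Gamma\le\mu^2/\mu_e^2$, $\mathcal K\ge0.128$ on $[1.08,10]$, and $\mu(1.08g_e)\le1.08\mu_e$. These give

$$\mu_e\big[0.128\,(1-\mu_e/0.98)-0.0026\big]\le0.017 .$$

Hence $\mu_e>0.79$. The boost is below $1.27$, against $1.46$ for the RAR.

Table 2 converts these results into advances of perihelia. For Saturn we use $\dot\varpi=(2.16\times10^8\ {\rm s})\,Q_2$ (Ref. 13). For Mercury, Eq. (7) of Ref. 2 gives $|\dot\varpi|\le3|Q_2|/(2n)$ in the coplanar approximation, $n$ being the mean motion.

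Columns 2 and 3 recall the INPOP15a intervals for its two criteria. Column 4 is the $2\sigma$ range of (1), and Column 5 adds Theorem 1. Column 6 is the advance required by (19). Columns 4 to 6 concern only the MOND quadrupole.

**Table 2.** Supplementary advances of perihelia, in mas cy$^{-1}$.

| | INPOP15a, C1 | INPOP15a, C2 | Eq. (1) | Eq. (1), any increasing $\mu$ | RAR on $[g_e,10g_e]$ |
|---|---|---|---|---|---|
| Mercury | $0.0\pm3.1$ | $0.0\pm1.05$ | $\lvert\dot\varpi\rvert<0.007$ | $\lvert\dot\varpi\rvert<0.007$ | – |
| Saturn | $1.2\pm5.0$ | $0.05\pm0.20$ | $[-0.28,\ 0.73]$ | $[0,\ 0.73]$ | $>1.5$ |

No ephemeris was fitted here, and the upper limits come from Ref. 5. The new results are the sign of the effect and its minimum size. The quadrupole advance of Saturn's perihelion cannot be retrograde for any increasing $\mu$. For $0\le L\le1$ it vanishes only in Newtonian gravity.

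The constants in (10) are not optimal. For a specified function, numerical integration gives more: Ref. 7 finds $Q_2\approx2.9\times10^{-26}\ {\rm s^{-2}}$ for its RAR fit in QUMOND. Likewise, within parametric families Ref. 5 limits the boost to 2%. Those results apply to the chosen functions. Theorems 1 and 2 hold in the full nonlinear theory and for whole classes of functions. They replace the selection from a finite list made in Ref. 1 by the single necessary condition (18). They do not cover modified inertia or theories with additional scales.

## References

1. A. Fienga, J. Laskar, H. Manche and M. Gastineau, *Tests of GR with INPOP15a planetary ephemerides* (arXiv, January 2016).
2. L. Blanchet and J. Novak, MNRAS **412**, 2530 (2011), arXiv:1010.1349.
3. M. Milgrom, MNRAS **399**, 474 (2009), arXiv:0906.4817.
4. A. Hees, W. M. Folkner, R. A. Jacobson and R. S. Park, Phys. Rev. D **89**, 102002 (2014), arXiv:1402.6950.
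5. R. S. Park et al., *Improved constraints on modified Newtonian gravity from Cassini radio tracking data* (2026). Values as reported in Ref. 13 and in *The MOND research program: A white paper on status and prospects*, arXiv:2612.15663, Sec. 4.2.2.
6. A. Hees, B. Famaey, G. W. Angus and G. Gentile, MNRAS **455**, 449 (2016).
7. H. Desmond, A. Hees and B. Famaey, MNRAS **530**, 1781 (2024), arXiv:2401.04796.
8. J. Bekenstein and M. Milgrom, ApJ **286**, 7 (1984).
9. D. Liu and S. Shi, arXiv:2609.14280 (2026).
10. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, 1983).
11. P. Hartman and A. Wintner, Amer. J. Math. **75**, 449 (1953).
12. S. S. McGaugh, F. Lelli and J. M. Schombert, Phys. Rev. Lett. **117**, 201101 (2016).
13. L. Iorio, arXiv:2612.33473 (2026).
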